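\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hX}{\hat X}

\title{A Short Proof of $\varepsilon$-Strong Simulation for Multidimensional Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a multidimensional diffusion on $[0,1]$ and let $\varepsilon>0$ be given. Blanchet, Chen and Dong proved that one can sample a step function which stays within $\varepsilon$ of $X$ with probability one, and that the sample can later be refined to any smaller tolerance. We give a short, self-contained proof of their theorem, with the same hypotheses, numerical scheme and rate. The main task is to sample almost sure bounds on the L\'evy areas jointly with the Brownian motion. We control the areas through self-normalized linear statistics, each of which is exactly standard Gaussian given the past. A stage after which none of these statistics is large can then be drawn from a geometric law, before any part of the path is generated. The pathwise error bound follows from two inductions over dyadic intervals.
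\end{abstract}

\noindent\textbf{MSC:} 65C05, 65C30, 60H10.\\
\textbf{Keywords:} stochastic differential equation, $\varepsilon$-strong simulation, L\'evy area, rough path, splitting.

\section{Introduction}

Let $Z$ be a standard Brownian motion in $\R^{d'}$, and let $X$ be the $\R^d$-valued solution of the It\^o stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dZ(t),\qquad X(0)=x(0),\qquad 0\le t\le1 .
\end{equation}
Write $\|\cdot\|$ for the largest absolute entry of a vector or matrix. An \emph{$\varepsilon$-strong simulation} of $X$, also called a \emph{Tolerance-Enforced Simulation}, is a family of processes $X_\varepsilon$, defined on the same probability space as $X$, with four properties.
\begin{enumerate}
\item[(T1)] Each $X_\varepsilon$ is a step function with finitely many steps.
\item[(T2)] Each $X_\varepsilon$ can be sampled exactly, in finite time, and stored.
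\item[(T3)] Almost surely, $\sup_{t\in[0,1]}\|X_\varepsilon(t)-X(t)\|<\varepsilon$.
\item[(T4)] After $X_{\varepsilon_1},\dots,X_{\varepsilon_{m-1}}$ have been sampled, the simulation can be resumed to produce $X_{\varepsilon_m}$ for any smaller tolerance $\varepsilon_m$.
\end{enumerate}

The first constructions of this kind were essentially one dimensional \cite{ChenHuang,BPR,PJR}. The general case was settled by Blanchet, Chen and Dong \cite{BCD}, whose theorem underlies the exact sampler of \cite{BZ} and whose method was adapted to fractional Brownian motion in \cite{CDN}. The recent paper \cite{BJL} samples uniformly elliptic diffusions exactly at finitely many times by a different method, whereas (T3) concerns the whole path and no ellipticity is assumed here. The proof in \cite{BCD} is the only earlier proof of the general theorem that we know of. Our purpose is to give a simpler one.

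Following \cite{BCD}, we bound the error of a Milstein-type scheme in terms of three H\"older-type norms of $Z$ and its iterated integrals. These norms depend on infinitely many dyadic levels of $Z$, and the difficulty is to sample upper bounds for them in finite time. In \cite{BCD}, a level is said to break a record when a sum of products of Brownian increments exceeds a deterministic threshold. The records are found one after another, until a Bernoulli trial certifies that none remain. The chance of a record depends on all coarser levels. For this reason the method needs conditional moment generating functions of Gaussian quadratic forms across arbitrarily many levels, the corresponding tilted laws, and conditional large deviations estimates. Later refinements must also be conditioned on an event involving the infinite future.

Two observations remove these steps. First, if each level is revealed one coordinate at a time, then the areas are controlled by sums that are \emph{linear} in the newly revealed Gaussian vector. Divided by the Euclidean norm of its coefficients, such a sum is standard Gaussian whatever the past. We define records through these normalized sums, so the conditional probability of a record at stage $k$ is at most a deterministic number $p_k$. Second, the Gaussian law at stage $k$ can then be split into a part without records, of weight exactly $1-p_k$, and a remainder that is easy to sample. Since the weights do not depend on the path, the last stage that uses the remainder can be drawn at the outset. Earlier stages are ordinary Gaussian draws, and each later stage is a Gaussian draw repeated until it breaks no record.

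Several ingredients are borrowed. The statements in Section \ref{sec:results}, the use of records, the telescoping series for the areas and the localization in Section \ref{sec:local} come from \cite{BCD}. Splitting a transition kernel is due to Athreya and Ney \cite{AN} and Nummelin \cite{Num}, and drawing the splitting time first is familiar from perfect sampling \cite{MG}. Procedure B uses the classical mixture proposal for a union of rare events \cite{KLM,SB}; such proposals are used to sample records in \cite{BCD} and, for independent Gaussian vectors, in \cite{LBDM}. The error analysis is a version of Davie's method \cite{Davie}, restricted to dyadic intervals in the spirit of \cite{FdLP}. We do not invoke any result of these papers. The proofs use only L\'evy's construction of Brownian motion and elementary It\^o calculus.

Section \ref{sec:results} states the two theorems. Section \ref{sec:idea} constructs the sampler, and Section \ref{sec:bounds} applies it to the three norms. Section \ref{sec:error}, which is independent of Sections \ref{sec:idea} and \ref{sec:bounds}, proves the error bound.

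\section{Main Results}\label{sec:results}

Fix $\alpha\in(1/3,1/2)$ and $\beta\in(1-\alpha,2\alpha)$, and put $\kappa=2\alpha-\beta>0$. For $n\ge0$, let $\Delta_n=2^{-n}$ and $D_n=\{k\Delta_n:0\le k\le2^n\}$. Let $\cI_n$ be the set of the $2^n$ closed intervals between consecutive points of $D_n$. These are the \emph{dyadic intervals of level $n$}. An interval $I$ has length $|I|$, left half $I^-$ and right half $I^+$. For $a>0$ we abbreviate
\[
S(a)=\sum_{n\ge0}\Delta_n^a=\frac1{1-2^{-a}} .
\]

For $I=[s,t]$, let $Z(I)=Z(t)-Z(s)$, and let $A(I)$ be the matrix of It\^o integrals
\[
A_{i,j}(I)=\int_s^t\big(Z_i(u)-Z_i(s)\big)\,dZ_j(u),
\]
taken continuous in $(s,t)$. Splitting the integral at $u\in[s,t]$ gives Chen's relation
\begin{equation}\label{eq:chen}
A([s,t])=A([s,u])+A([u,t])+Z([s,u])\otimes Z([u,t]).
\end{equation}
Let $\tilde A(I)$ be the diagonal part of $A(I)$. Its diagonal entries $(Z_i(I)^2-|I|)/2$ can be computed from $Z(I)$. For $I$ with endpoints in $D_n$, the omitted off-diagonal parts add up to
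\[
R^n(I)=\sum_{J\in\cI_n,\ J\subset I}\big(A(J)-\tilde A(J)\big).
\]
The three norms are
\[
\|Z\|_\alpha=\sup_I\frac{\|Z(I)\|}{|I|^\alpha},\qquad
\|A\|_{2\alpha}=\sup_I\frac{\|A(I)\|}{|I|^{2\alpha}},\qquad
\Gamma_R=\sup_n\sup_I\frac{\|R^n(I)\|}{|I|^\beta\Delta_n^{\kappa}} .
\]
Here $I$ ranges over the subintervals of $[0,1]$, with endpoints in $D_n$ in the case of $\Gamma_R$.

For a $d'\times d'$ matrix $a$, let $g(x)[a]\in\R^d$ have $i$th entry $\sum_{j,l,m}\partial_l\sigma_{i,j}(x)\,\sigma_{l,m}(x)\,a_{m,j}$. The scheme $\hX^n$ starts at $x(0)$. For each $I=[s,t]\in\cI_n$ it is constant on $[s,t)$, and
\begin{equation}\label{eq:scheme}
\hX^n(t)=\hX^n(s)+\mu(\hX^n(s))\Delta_n+\sigma(\hX^n(s))Z(I)+g(\hX^n(s))[\tilde A(I)].
\end{equation}
Thus $\hX^n$ depends only on $\{Z(t):t\in D_n\}$. The next two statements are Theorems 2.1 and 2.2 of \cite{BCD}.

\begin{theorem}\label{th:error}
Assume that the entries of $\mu$ and $\sigma$, the first partial derivatives of $\mu$, and the partial derivatives of $\sigma$ up to order three are bounded in absolute value by $M$. Outside a null set, the following holds. Whenever $\|Z\|_\alpha\le K_\alpha$, $\|A\|_{2\alpha}\le K_{2\alpha}$ and $\Gamma_R\le K_R$ for finite $K_\alpha,K_{2\alpha},K_R$, we have
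\[
\sup_{t\in[0,1]}\|\hX^n(t)-X(t)\|\le G\,\Delta_n^{2\alpha-\beta}\qquad\text{for all }n,
\]
where $G$ is the explicit function of $M,K_\alpha,K_{2\alpha},K_R$ given by Procedure A below.
\end{theorem}

\begin{theorem}\label{th:main}
There is an explicit algorithm, terminating almost surely, that samples finite upper bounds $K_\alpha,K_{2\alpha},K_R$ for $\|Z\|_\alpha,\|A\|_{2\alpha},\Gamma_R$ jointly with $\{Z(t):t\in D_n\}$, for any $n$. The level $n$ may be chosen after the bounds are known, and may be increased later. Under the assumptions of Theorem \ref{th:error}, let $n(\varepsilon)$ be the least $n\ge1$ with $G\Delta_n^{2\alpha-\beta}<\varepsilon$. Then the processes $X_\varepsilon=\hX^{n(\varepsilon)}$ satisfy \textup{(T1)--(T4)}.
\end{theorem}

\noindent\textbf{Remark.} As usual in exact simulation, an algorithm may draw uniform and Gaussian variables, do exact real arithmetic, and evaluate elementary functions and the coefficients in \eqref{eq:scheme}. The algorithm of Theorem \ref{th:main} is Algorithm II in Section \ref{sec:bounds}.

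\subsection{On Unbounded Coefficients}\label{sec:local}

As observed in \cite{BCD}, properties (T1)--(T4) extend to Lipschitz coefficients for which bounds as in Theorem \ref{th:error} are available only on bounded sets. For $r=1,2,\dots$, multiply $\mu$ and $\sigma$ by a smooth compactly supported function equal to one on $\{\|x\|\le r\}$. Let $X^{(r)}$ solve the resulting SDE, and compute $X^{(r)}_\varepsilon$, always from the same $Z$ and the same $K_\alpha,K_{2\alpha},K_R$. Stop at the first $r$ with $\sup_t\|X^{(r)}_\varepsilon(t)\|<r-\varepsilon$. Then $X^{(r)}$ stays in $\{\|x\|<r\}$, so $X^{(r)}=X$ by pathwise uniqueness. The search ends at the latest when $r>\sup_t\|X(t)\|+2\varepsilon$.

\subsection{The Formula for $G$}

\noindent\textbf{Procedure A.}
\begin{enumerate}
\item Set $L=4\max\{d,d'\}^5(1+M)^2(1+K_\alpha+K_{2\alpha}+K_R)$ and $C=8L^3S(\alpha+\beta-1)$.
\item Let $m_0\ge0$ be the least integer for which $\delta=\Delta_{m_0}$ satisfies $C\delta^{\alpha+\beta-1}\le1$.
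\item Set $G=2^{1/\delta}+6L/\delta^2$.
\end{enumerate}

\noindent\textbf{Remark.} We have not optimized $G$, and we make no claim of practical efficiency. The recipe in \cite{BCD} uses algebraic expressions, whereas ours contains an exponential. Exponential growth in $M$ is in fact unavoidable. To see this, take $\sigma=0$, $x(0)=0\in\R^2$ and $\mu(x)=(1,\ \cos x_1+10n\sin(x_2-\sin x_1))$, so that $M=10n+1$ and $X(t)=(t,\sin t)$. The errors $v_k=\hX^n_2(k\Delta_n)-\sin(k\Delta_n)$ satisfy $v_1\ge\Delta_n^3/7$. By concavity of the sine, they also satisfy $v_{k+1}\ge(1+5n\Delta_n)v_k$ as long as $v_k\le1$. For large $n$ some $v_k$ therefore exceeds one, which forces $G\ge2^{\kappa n}$.

\section{The Main Idea of the Sampler}\label{sec:idea}

\subsection{Midpoint representation of Brownian motion and L\'evy area}

We use L\'evy's construction \cite[Chapter 3]{Steele} in the following form. Let $U([0,1])$ and $W(J)$, for all dyadic $J$, be independent standard Gaussian vectors in $\R^{d'}$. Define recursively
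\begin{equation}\label{eq:levy}
U(J^-)=\frac{U(J)+W(J)}{\sqrt2},\qquad U(J^+)=\frac{U(J)-W(J)}{\sqrt2}.
\end{equation}
Then there is a standard Brownian motion $Z$ such that, almost surely, $Z(J)=|J|^{1/2}U(J)$ for every dyadic $J$.

Collect the $i$th coordinates at level $n$ into the vectors $U_i^n=(U_i(J))_{J\in\cI_n}$ and $W_i^n=(W_i(J))_{J\in\cI_n}$. For vectors $v,w$ indexed by $\cI_n$ and a dyadic interval $I$ of level at most $n$, write
\[
\langle v,w\rangle_I=\sum_{J\in\cI_n,\ J\subset I}v(J)w(J).
\]

\begin{lemma}\label{lem:rep}
Let $i\ne j$, and let $I$ be dyadic of level at most $n$. Then
\begin{align}
\langle U_i^{n+1},U_j^{n+1}\rangle_I&=\langle U_i^n,U_j^n\rangle_I+\langle W_i^n,W_j^n\rangle_I,\label{eq:UU}\\
R^n_{i,j}(I)-R^{n+1}_{i,j}(I)&=\tfrac14\Delta_n\langle U_i^n+W_i^n,\ U_j^n-W_j^n\rangle_I .\label{eq:RR}
\end{align}
Moreover, $R^n_{i,j}(I)\to0$ almost surely as $n\to\infty$.
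\end{lemma}

\begin{proof}
Identity \eqref{eq:UU} holds because \eqref{eq:levy} is an orthogonal transformation. By \eqref{eq:chen}, the left side of \eqref{eq:RR} is the sum of $Z_i(J^-)Z_j(J^+)$ over the $J\in\cI_n$ contained in $I$. Substituting \eqref{eq:levy} gives the right side. Finally, the $A_{i,j}(J)$, $J\in\cI_n$, are independent and centered, with variance $\Delta_n^2/2$. Hence $E[R^n_{i,j}(I)^2]=|I|\Delta_n/2$, which is summable in $n$.
\end{proof}

It is therefore enough to control $\langle U_i^n,W_j^n\rangle_I$ and, for $i<j$, $\langle W_i^n,W_j^n\rangle_I$. If $W_1^n,\dots,W_{d'}^n$ are drawn in this order, each of these is a linear function of $W_j^n$ whose coefficients are already known.

\subsection{Deciding in advance when the records end}

We begin with a single stage. Let $\gamma$ be the standard Gaussian law on $\R^q$, let $a_1,\dots,a_\ell$ be Euclidean unit vectors, and let $p\in(0,1)$. Put
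\begin{equation}\label{eq:record}
c=\sqrt{2\log(\ell/p)},\qquad
B=\Big\{v:\max_i\langle a_i,v\rangle>c\Big\},\qquad
\phi(v)=\sum_{i=1}^{\ell}e^{c\langle a_i,v\rangle-c^2}.
\end{equation}
We say that $v$ \emph{breaks a record} if $v\in B$. Note that $\phi>1$ on $B$. Let $\gamma^\circ$ be $\gamma$ conditioned on the complement of $B$. It is sampled by drawing from $\gamma$ until no record is broken.

\medskip
\noindent\textbf{Procedure B.}

\textbf{Step 1:} Choose $i$ uniformly from $\{1,\dots,\ell\}$. Draw a Gaussian vector $V$ with mean $ca_i$ and identity covariance.

\textbf{Step 2:} With probability $\mathbf 1_B(V)/\phi(V)$, accept $V$ and output it. Otherwise output a fresh sample from $\gamma^\circ$.

\noindent\textbf{End of Procedure B.}

\begin{lemma}\label{lem:split}
We have $\gamma(B)\le p$, and the law $\nu$ of the output of Procedure B satisfies
\[
\gamma=(1-p)\gamma^\circ+p\,\nu .
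\]
\end{lemma}

\begin{proof}
The density of $V$ with respect to $\gamma$ is $\ell^{-1}\sum_ie^{c\langle a_i,v\rangle-c^2/2}$. This equals $\phi(v)/p$, because $e^{c^2/2}=\ell/p$. Hence
\[
P(V\in\cdot\,,\ V\text{ is accepted})=\gamma(\,\cdot\cap B)/p .
\]
In particular $\gamma(B)\le p<1$, so $\gamma^\circ$ is well defined, and $p\nu=\gamma(\,\cdot\cap B)+(p-\gamma(B))\gamma^\circ$. Adding $(1-p)\gamma^\circ$ gives $\gamma(\,\cdot\cap B)+(1-\gamma(B))\gamma^\circ=\gamma$.
\end{proof}

We now chain the stages together. Let $N$ be geometric, with $P(N\ge k)=4^{-k}$ for $k\ge0$, and put
\[
p_k=P(N=k\mid N\le k)=\frac{3}{4^{k+1}-1},\qquad k\ge1 .
\]

\noindent\textbf{Algorithm I: Sample $N$ and then $V_0,V_1,V_2,\dots$}

\textbf{Input:} The dimensions of the vectors $V_k$ and, for each $k\ge1$, a measurable rule that computes a nonempty finite list $\cT_k$ of unit vectors from $V_0,\dots,V_{k-1}$.

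\textbf{Step 1:} Draw $N$ and, independently, a standard Gaussian vector $V_0$.

\textbf{Step 2:} At stage $k=1,2,\dots$, let $c_k,\gamma_k,\gamma_k^\circ,\nu_k$ be the objects defined above for the list $\cT_k$ and $p=p_k$. Using fresh randomness, draw $V_k$ from
\[
\gamma_k\ \text{ if }k<N,\qquad \nu_k\ \text{ if }k=N,\qquad \gamma_k^\circ\ \text{ if }k>N .
\]
\noindent\textbf{End of Algorithm I.}

\begin{proposition}\label{prop:sampler}
Every stage of Algorithm I terminates almost surely. The vectors $V_0,V_1,\dots$ are independent and standard Gaussian, and $\langle a,V_k\rangle\le c_k$ for all $k>N$ and $a\in\cT_k$.
\end{proposition}

\begin{proof}
Termination follows from the bound $\gamma(B)\le p<1$ in Lemma \ref{lem:split}, and the last assertion holds by construction. We show by induction on $k$ that $(V_0,\dots,V_k)$ is standard Gaussian given $\{N\le k\}$. This is clear for $k=0$.

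Let $k\ge1$. The vector $(V_0,\dots,V_{k-1})$ is standard Gaussian given $\{N\le k-1\}$, by induction, and also given $\{N=k\}$, by construction. Given $\{N\le k\}$, it is therefore standard Gaussian and independent of the event $\{N=k\}$, whose conditional probability is $p_k$. So the law of $V_k$, given $\{N\le k\}$ and $V_0,\dots,V_{k-1}$, is $(1-p_k)\gamma_k^\circ+p_k\nu_k=\gamma_k$. This completes the induction.

Given $\{N>k\}$, the vector $(V_0,\dots,V_k)$ is standard Gaussian by construction. Hence it is standard Gaussian unconditionally, for every $k$.
\end{proof}

\section{Tolerance-Enforced Simulation of the Three Bounds and Proof of Theorem \ref{th:main}}\label{sec:bounds}

We apply Algorithm I with $V_0=U([0,1])$ and
\[
V_k=W_j^n\qquad\text{for }k=nd'+j,\quad n\ge0,\quad 1\le j\le d' .
\]
Write $n_k$ for the level $n$ of stage $k$. At the start of this stage, the vectors
\begin{equation}\label{eq:list}
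(1,\dots,1),\qquad U_1^n,\dots,U_{d'}^n,\qquad W_1^n,\dots,W_{j-1}^n
\end{equation}
are known. For each $v$ in \eqref{eq:list} and each dyadic $I$ of level at most $n$, set to zero the entries $v(J)$ with $J\not\subset I$. If the resulting vector is nonzero, normalize it and put it in $\cT_k$ with both signs.

The list $\cT_k$ has at most $d'2^{n+3}$ members, and $1/p_k\le2^{2k+1}$ with $k\le d'(n+1)$. So \eqref{eq:record} gives
\begin{equation}\label{eq:ck}
c_k^2\le2\log\big(2^{7d'(n+1)}\big)\le10d'(n+1)\le10d'S(1-2\alpha)\,\Delta_n^{2\alpha-1}.
\end{equation}
The last step uses $(n+1)\Delta_n^a\le S(a)$.

\medskip
\noindent\textbf{Algorithm II: Sample $K_\alpha,K_{2\alpha},K_R$ jointly with $Z$ on a dyadic grid}

\textbf{Step 1:} Run Algorithm I, with the lists just described, through stage $N$.

\textbf{Step 2:} Let $H$ be the largest of the finitely many numbers
\[
\|V_0\|,\qquad\sqrt{10d'S(1-2\alpha)},\qquad
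\Delta_{n_k}^{1/2-\alpha}\langle a,V_k\rangle\quad(1\le k\le N,\ a\in\cT_k).
\]

\textbf{Step 3:} Output $K_\alpha=6HS(\alpha)$, $K_R=10H^2S(\kappa)S(\beta)$ and $K_{2\alpha}=K_R+K_\alpha^2$.

\textbf{Step 4:} Whenever a level $n$ is requested, continue the same run through stage $nd'$ if it has not yet reached that stage. Output $\{Z(t):t\in D_n\}$, computed from \eqref{eq:levy}.

\noindent\textbf{End of Algorithm II.}

\medskip
By Proposition \ref{prop:sampler}, the full sequence $(V_k)$ defines a standard Brownian motion $Z$. We define $A$ and $X$ by It\^o integration in the filtration of $Z$.

\begin{lemma}\label{lem:dyadic}
Put $H'=\frac92H^2S(\kappa)$. Almost surely, for every dyadic interval $I$ and every $n$ at least equal to its level,
\[
\|Z(I)\|\le3H|I|^\alpha,\qquad \|R^n(I)\|\le H'|I|^\beta\Delta_n^\kappa,\qquad \|A(I)\|\le H'|I|^{2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $H_n=H\Delta_n^{\alpha-1/2}$, which increases with $n$. For every $v$ in \eqref{eq:list},
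\begin{equation}\label{eq:test}
|\langle v,W_j^n\rangle_I|\le H_n\langle v,v\rangle_I^{1/2}.
\end{equation}
At stages $k\le N$ this holds by the choice of $H$. At later stages it holds by Proposition \ref{prop:sampler} and \eqref{eq:ck}.

Taking $v=(1,\dots,1)$ and $I\in\cI_n$ shows that the entries of $W_j^n$ are at most $H_n$ in absolute value. Since $(3+1)/\sqrt2\le3$, induction in \eqref{eq:levy} bounds the entries of $U_j^n$ by $3H_n$. This proves the first claim.

Now let $i\ne j$, and let $r_n=|I|/\Delta_n\ge1$ be the number of level $n$ intervals in $I$. Inserting the entrywise bounds into the right side of \eqref{eq:test} gives
\[
|\langle U_i^n,W_j^n\rangle_I|\le3H_n^2\sqrt{r_n},\qquad
|\langle W_i^n,W_j^n\rangle_I|\le3H_n^2\sqrt{r_n},
\]
where for the second bound we may assume $i<j$ by symmetry. It follows that
\[
|\langle U_i^n,U_j^n\rangle_I|\le9H_n^2\sqrt{r_n}.
\]
Indeed, this holds when $r_n=1$, and it passes from $n$ to $n+1$ by \eqref{eq:UU}, because $9+3\le9\sqrt2$. Expanding \eqref{eq:RR} and using $\beta>1/2$, we obtain
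\[
|R^n_{i,j}(I)-R^{n+1}_{i,j}(I)|\le\tfrac{18}{4}\Delta_nH_n^2\,r_n^{\beta}=\tfrac92H^2|I|^\beta\Delta_n^\kappa .
\]
Sum this over the levels from $n$ on, and use the limit in Lemma \ref{lem:rep}. As the diagonal of $R^n$ is zero, this proves the second claim.

If $I\in\cI_n$, the off-diagonal part of $A(I)$ is $R^n(I)$. The diagonal entries satisfy $\frac12\big|Z_i(I)^2-|I|\big|\le\frac92H^2|I|^{2\alpha}$, since $H\ge1$. This proves the third claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $I$ have endpoints in $D_n$, and let $I_1,\dots,I_r$ be its maximal dyadic subintervals, from left to right. They tile $I$, their levels are at most $n$, and no level occurs more than twice. Hence $\sum_l|I_l|^a\le2S(a)|I|^a$ for every $a>0$. Both $Z$ and $R^n$ are additive over the $I_l$, so Lemma \ref{lem:dyadic} gives
\[
\|Z(I)\|\le\sum_l\|Z(I_l)\|\le K_\alpha|I|^\alpha,\qquad
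\|R^n(I)\|\le2S(\beta)H'|I|^\beta\Delta_n^\kappa .
\]
By \eqref{eq:chen},
\[
\|A(I)\|\le\sum_l\|A(I_l)\|+\Big(\sum_l\|Z(I_l)\|\Big)^2\le\big(2S(2\alpha)H'+K_\alpha^2\big)|I|^{2\alpha}.
\]
We have $2S(2\alpha)H'\le2S(\beta)H'<K_R$, and $Z$ and $A$ are continuous. Therefore $\|Z\|_\alpha\le K_\alpha$, $\|A\|_{2\alpha}\le K_{2\alpha}$ and $\Gamma_R<K_R$ almost surely.

After Step 3 we can compute $G$ and $n(\varepsilon)$, and then $X_\varepsilon$ from Step 4 and \eqref{eq:scheme}. This takes finitely many stages, which gives (T1) and (T2). Theorem \ref{th:error} holds simultaneously for all valid bounds and all levels. It thus applies to our random bounds and to $n(\varepsilon)$, which gives (T3). Every $X_\varepsilon$ is a function of the one sequence $(N,V_0,V_1,\dots)$, so repeating Step 4 for smaller tolerances gives (T4).
\end{proof}

\noindent\textbf{Remark.} For fixed $d'$, a stage at level $n$ takes $O((n+1)2^n)$ operations on average, because a sample from $\gamma_k^\circ$ needs at most $1/(1-p_k)\le5/4$ trials on average. Since $n_k<k$ and $P(N\ge k)=4^{-k}$, the three bounds are produced in finite expected time.

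\section{Error Analysis and the Proof of Theorem \ref{th:error}}\label{sec:error}

We compare $\hX^n$ directly with a finer scheme $\hX^{n'}$, and then let $n'\to\infty$. Until that last step the argument is deterministic. Fix a path and bounds $K_\alpha,K_{2\alpha},K_R$ as in Theorem \ref{th:error}, and take $L\ge4$, $C$, $m_0$ and $\delta$ from Procedure A.

\begin{proposition}\label{prop:cauchy}
If $m_0\le n<n'$, then $\sup_{t\in[0,1]}\|\hX^n(t)-\hX^{n'}(t)\|\le2^{1/\delta}\Delta_n^\kappa$.
\end{proposition}

The proof needs some notation and three lemmas. Put $\theta=\alpha+\beta$. The exponents satisfy
\[
\alpha<\beta<2\alpha<1<\theta<3\alpha=\theta+\kappa,\qquad \theta-1<\alpha-\kappa ,
\]
and the constants were chosen so that
\begin{equation}\label{eq:const}
2^{1-\theta}C+8L^3=C,\qquad Ch^\theta\le h\quad\text{for }0\le h\le\delta .
\end{equation}

Throughout, $I=[s,t]$ is a dyadic interval of level at most $n$, and $h=|I|$. Define two vector fields on $\R^d$ by
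\[
f_I(x)=\sigma(x)Z(I),\qquad g_I^n(x)=g(x)[A(I)-R^n(I)].
\]
We measure their derivatives in the operator norms induced by $\|\cdot\|$ on $\R^d$. Since $\Delta_n\le h$, we have $\|R^n(I)\|\le K_Rh^{2\alpha}$. Counting terms in the product rule then shows that, at every point and for $n'\ge n$,
\begin{equation}\label{eq:fields}
\begin{gathered}
\|D^kf_I\|\le Lh^\alpha\quad(0\le k\le3),\qquad \|D^kg^n_I\|\le Lh^{2\alpha}\quad(0\le k\le2),\\
\|D^k(g_I^n-g_I^{n'})\|\le Lh^\beta\Delta_n^\kappa\quad(k=0,1).
\end{gathered}
\end{equation}
Also, $\mu$ is $L$-Lipschitz. The first and second order remainders of the scheme are
\begin{align}
\rho^n(I)&=\hX^n(t)-\hX^n(s)-f_I(\hX^n(s)),\label{eq:rho}\\
T^n(I)&=\rho^n(I)-\int_s^t\mu(\hX^n(r))\,dr-g_I^n(\hX^n(s)).\label{eq:T}
\end{align}
For $I\in\cI_n$ we have $A(I)-R^n(I)=\tilde A(I)$, so $T^n(I)=0$ by \eqref{eq:scheme}.

For $I$ of level less than $n$, write $f_\pm=f_{I^\pm}$ and $g^n_\pm=g^n_{I^\pm}$. For $x,\rho\in\R^d$, put $y=x+f_-(x)+\rho$ and
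\[
\Psi_I^n(x,\rho)=f_+(y)-f_+(x)-Df_+(x)f_-(x)+g_+^n(y)-g_+^n(x).
\]

\begin{lemma}\label{lem:psi}
For $I$ of level less than $n$,
\begin{equation}\label{eq:halve}
T^n(I)=T^n(I^-)+T^n(I^+)+\Psi_I^n\big(\hX^n(s),\rho^n(I^-)\big).
\end{equation}
If $\|\rho\|,\|\rho'\|\le2Lh^{2\alpha}$ and $n'\ge n$, then $\|\Psi_I^n(x,\rho)\|\le2L^3h^{3\alpha}$ and
\begin{equation}\label{eq:psilip}
\|\Psi_I^n(x,\rho)-\Psi_I^{n'}(x',\rho')\|\le5L^3h^{3\alpha}\|x-x'\|+2Lh^\alpha\|\rho-\rho'\|+3L^2h^\theta\Delta_n^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We have $f_I=f_-+f_+$. By \eqref{eq:chen} and the additivity of $R^n$, we also have $g_I^n=g_-^n+g_+^n+(Df_+)f_-$. When $x=\hX^n(s)$ and $\rho=\rho^n(I^-)$, the point $y$ is the value of $\hX^n$ at the midpoint of $I$. Substituting these facts into \eqref{eq:rho} and \eqref{eq:T} gives \eqref{eq:halve}.

For the estimates, note that $\|y-x\|\le3Lh^\alpha$. Let $F$ be either $f_+$ or $Df_+$. Compare $F(y)$ with $F(x+f_-(x))$, and expand the latter about $x$. By \eqref{eq:fields},
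\begin{equation}\label{eq:taylor}
\|F(y)-F(x)-DF(x)f_-(x)\|\le Lh^\alpha\big(\|\rho\|+\tfrac12\|f_-(x)\|^2\big)\le L^3h^{3\alpha}.
\end{equation}
Taking $F=f_+$ gives $\|\Psi_I^n\|\le(L^3+3L^2)h^{3\alpha}\le2L^3h^{3\alpha}$. Next,
\begin{align*}
\partial_x\Psi_I^n={}&\big[Df_+(y)-Df_+(x)-D^2f_+(x)f_-(x)\big]+\big[Df_+(y)-Df_+(x)\big]Df_-(x)\\
&+\big[Dg_+^n(y)-Dg_+^n(x)\big]+Dg_+^n(y)Df_-(x).
\end{align*}
By \eqref{eq:fields} and \eqref{eq:taylor} with $F=Df_+$, its norm is at most $(L^3+3L^3+3L^2+L^2)h^{3\alpha}\le5L^3h^{3\alpha}$. The derivative $\partial_\rho\Psi_I^n=Df_+(y)+Dg_+^n(y)$ has norm at most $2Lh^\alpha$. Finally, at a common argument, $\Psi_I^n-\Psi_I^{n'}$ is the increment of $g_+^n-g_+^{n'}$ from $x$ to $y$, whose norm is at most $Lh^\beta\Delta_n^\kappa\cdot3Lh^\alpha$. These three bounds give \eqref{eq:psilip}.
\end{proof}

\begin{lemma}\label{lem:apriori}
If $I\in\cI_m$ with $m_0\le m\le n$, then
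\[
\|T^n(I)\|\le Ch^{3\alpha},\qquad\|\rho^n(I)\|\le2Lh^{2\alpha}.
\]
\end{lemma}

\begin{proof}
The first bound implies the second, since \eqref{eq:T} and \eqref{eq:const} then give $\|\rho^n(I)\|\le h+Mh+Lh^{2\alpha}$. We prove the first by downward induction on $m$. For $m=n$ we have $T^n(I)=0$. If both bounds hold for the halves of $I$, then Lemma \ref{lem:psi} and \eqref{eq:const} give
\[
\|T^n(I)\|\le(2^{1-3\alpha}C+2L^3)h^{3\alpha}\le Ch^{3\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stab}
Let $m_0\le n<n'$ and $I_0\in\cI_{m_0}$. Put $e=\hX^n-\hX^{n'}$ and $\cE=\Delta_n^\kappa+\sup_{r\in I_0}\|e(r)\|$. For every dyadic $I\subset I_0$ of level at most $n$,
\[
\|T^n(I)-T^{n'}(I)\|\le C\cE h^\theta,\qquad\|\rho^n(I)-\rho^{n'}(I)\|\le4L\cE h^\beta .
\]
\end{lemma}

\begin{proof}
Again the first bound implies the second. Indeed, by \eqref{eq:T}, \eqref{eq:const} and \eqref{eq:fields},
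\[
\|\rho^n(I)-\rho^{n'}(I)\|\le\cE h+L\cE h+L\cE h^{2\alpha}+Lh^\beta\Delta_n^\kappa\le4L\cE h^\beta .
\]
For $I\in\cI_n$ we have $T^n(I)=0$, while Lemma \ref{lem:apriori} gives $\|T^{n'}(I)\|\le Ch^{3\alpha}=C\Delta_n^\kappa h^\theta$. This starts the downward induction. Suppose that both bounds hold for the halves of $I$, and subtract the identities \eqref{eq:halve} for $n$ and $n'$. Lemma \ref{lem:apriori} allows us to apply \eqref{eq:psilip}, and we get
\[
\|T^n(I)-T^{n'}(I)\|\le\big(2^{1-\theta}C+5L^3+8L^2+3L^2\big)\cE h^\theta\le C\cE h^\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cauchy}]
Keep the notation of Lemma \ref{lem:stab}, and let $s_0$ be the left endpoint of $I_0$. Consider a dyadic interval $I\subset I_0$. If its level is at most $n$, then the increment of $e$ over $I$ has norm at most $5L\cE h^\alpha$, by \eqref{eq:rho} and Lemma \ref{lem:stab}. If its level is at most $n'$, then the increment of $\hX^{n'}$ has norm at most $3Lh^\alpha$, by Lemma \ref{lem:apriori}.

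For $r\in I_0$, let $r_m$ be the largest point of $D_m$ not exceeding $r$. Then
\[
e(r)-e(s_0)=\big[e(r_n)-e(s_0)\big]-\big[\hX^{n'}(r_{n'})-\hX^{n'}(r_n)\big].
\]
The interval $[s_0,r_{m_0}]$ is a point or equals $I_0$. For $m>m_0$, the interval $[r_{m-1},r_m]$ is a point or belongs to $\cI_m$. Since $S(\alpha)<5$,
\begin{align*}
\|e(r)-e(s_0)\|&\le\sum_{m=m_0}^n5L\cE\Delta_m^\alpha+\sum_{m=n+1}^{n'}3L\Delta_m^\alpha
\le25L\cE\delta^\alpha+15L\Delta_n^\kappa\delta^{\alpha-\kappa}\\
&\le40L\cE\delta^{\theta-1}\le\frac{40L}{C}\,\cE\le\frac{\cE}{2}.
\end{align*}
As $\cE$ is finite, it follows that $\cE\le2(\Delta_n^\kappa+\|e(s_0)\|)$. So $\cE$ at most doubles from one interval of $\cI_{m_0}$ to the next. There are $1/\delta$ such intervals and $e(0)=0$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:error}]
We first identify the limit of the schemes, by the usual argument for the Euler method. Let $t_n$ be the largest point of $D_n$ not exceeding $t$. By \eqref{eq:sde} and \eqref{eq:scheme},
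\begin{align*}
\hX^n(t)-X(t)={}&\int_0^{t_n}\big(\mu(\hX^n)-\mu(X)\big)\,dr+\int_0^{t_n}\big(\sigma(\hX^n)-\sigma(X)\big)\,dZ\\
&+\sum_{s\in D_n,\ s<t_n}g(\hX^n(s))\big[\tilde A([s,s+\Delta_n])\big]-\big(X(t)-X(t_n)\big).
\end{align*}
The sum consists of at most $2^n$ martingale differences, each with second moment $O(\Delta_n^2)$. The last term has second moment $O(\Delta_n)$, because $\mu$ and $\sigma$ are bounded. By It\^o's isometry and the Lipschitz property, the bounded function $u_n(t)=E\|\hX^n(t)-X(t)\|^2$ therefore satisfies
\[
u_n(t)\le b\Delta_n+b\int_0^tu_n(r)\,dr
\]
for a constant $b$ independent of $n$ and $t$. Gronwall's inequality gives $u_n(t)\le be^b\Delta_n$, which is summable in $n$. Hence, outside a null set, $\hX^n(t)\to X(t)$ for all rational $t\in[0,1]$. This null set does not depend on the choice of $K_\alpha,K_{2\alpha},K_R$.

Letting $n'\to\infty$ in Proposition \ref{prop:cauchy} gives $\|\hX^n(t)-X(t)\|\le2^{1/\delta}\Delta_n^\kappa$ for $n\ge m_0$ and rational $t$. By right continuity, the bound holds for all $t\in[0,1]$.

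It remains to treat $n<m_0$. A step of \eqref{eq:scheme} has norm at most $3L$, so both $\hX^n$ and $\hX^{m_0}$ stay within $3L/\delta$ of $x(0)$. Since $\Delta_n^\kappa\ge\delta^\kappa\ge\delta$,
\[
\sup_{t\in[0,1]}\|\hX^n(t)-X(t)\|\le\frac{6L}{\delta}+2^{1/\delta}\delta^\kappa\le G\Delta_n^\kappa .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} K. B. Athreya and P. Ney. A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} 245 (1978), 493--501.

\bibitem{BPR} A. Beskos, S. Peluchetti and G. Roberts. $\varepsilon$-strong simulation of the Brownian path. \emph{Bernoulli} 18 (2012), 1223--1248.

\bibitem{BCD} J. Blanchet, X. Chen and J. Dong. $\varepsilon$-strong simulation for multidimensional stochastic differential equations via rough path analysis. \emph{Ann. Appl. Probab.} 27 (2017), 275--336. arXiv:1403.5722.

\bibitem{BJL} J. Blanchet, J. Jin and H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330, 2026.

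\bibitem{BZ} J. Blanchet and F. Zhang. Exact simulation for multivariate It\^o diffusions. \emph{Adv. in Appl. Probab.} 52 (2020), 1003--1034.

\bibitem{ChenHuang} N. Chen and Z. Huang. Localization and exact simulation of Brownian motion-driven stochastic differential equations. \emph{Math. Oper. Res.} 38 (2013), 591--616.

\bibitem{CDN} Y. Chen, J. Dong and H. Ni. $\varepsilon$-strong simulation of fractional Brownian motion and related stochastic differential equations. arXiv:1902.07824, 2019.

\bibitem{Davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2007). arXiv:0710.0772.

\bibitem{FdLP} D. Feyel and A. de La Pradelle. Curvilinear integrals along enriched paths. \emph{Electron. J. Probab.} 11 (2006), 860--892.

\bibitem{KLM} R. M. Karp, M. Luby and N. Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms} 10 (1989), 429--448.

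\bibitem{LBDM} Z. Liu, J. Blanchet, A. B. Dieker and T. Mikosch. On optimal exact simulation of max-stable and related random fields. arXiv:1609.06001, 2016.

\bibitem{MG} D. J. Murdoch and P. J. Green. Exact sampling from a continuous state space. \emph{Scand. J. Statist.} 25 (1998), 483--502.

\bibitem{Num} E. Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 309--318.

\bibitem{PJR} M. Pollock, A. M. Johansen and G. O. Roberts. On the exact and $\varepsilon$-strong simulation of (jump) diffusions. \emph{Bernoulli} 22 (2016), 794--856.

\bibitem{SB} J. S. Sadowsky and J. A. Bucklew. On large deviations theory and asymptotically efficient Monte Carlo estimation. \emph{IEEE Trans. Inform. Theory} 36 (1990), 579--588.

\bibitem{Steele} J. M. Steele. \emph{Stochastic Calculus and Financial Applications}. Springer, New York, 2001.

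\end{thebibliography}

\end{document}
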